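# The critical trust-region exponent for TV-regularized coefficient optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alalabi, Bociu and Manns proved convergence of an $L^r$ trust-region method for optimizing the principal coefficient of an elliptic equation with total variation regularization. Under $W^{1,s}$ regularity, their analysis covers $r>2s/(s-2)$. It uses second derivatives and resets the radius after every accepted step.

We prove convergence for all $r\ge s/(s-2)$, without second derivatives or resets, and give complexity bounds above the endpoint. This range is optimal: for every smaller $r$ the method can stall at a nonstationary point. For bounded data and coefficients in $[a,b]$, the critical exponent grows like $\sqrt{b/a}$. We also show that a weighted $L^2$ trust region converges with complexity $O(\varepsilon^{-2})$ without any higher integrability.

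## 1. Setting and results

### 1.1 The problem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain, and let $\Gamma_D\subset\partial\Omega$ be closed with positive surface measure. Give $V=\{\phi\in H^1(\Omega):\phi|_{\Gamma_D}=0\}$ the norm $\|\nabla\phi\|_2$. Fix $0<a<b$ and $\alpha>0$, and equip
$$U=\{u\in BV(\Omega):a\le u\le b\}$$
with the $L^1$ metric.

The *data* are $f\in V^*$, $y_D\in H^1(\Omega)$, and a differentiable $F:y_D+V\to\mathbb R$ whose derivative is $L$-Lipschitz into $V^*$. For $u\in U$, define $y_u\in y_D+V$ and $p_u\in V$ by
$$\int u\nabla y_u\cdot\nabla\phi=\langle f,\phi\rangle,\qquad \int u\nabla p_u\cdot\nabla\phi=-\langle F'(y_u),\phi\rangle\qquad(\phi\in V).$$
We minimize $J(u)=j(u)+\alpha\,\mathrm{TV}(u)$ over $U$, where $j(u)=F(y_u)$. Put
$$g_u=\nabla y_u\cdot\nabla p_u,\qquad w_u=|\nabla y_u|^2+|\nabla p_u|^2,$$
$$\ell_u(v)=\int g_u(u-v)+\alpha\,\mathrm{TV}(u)-\alpha\,\mathrm{TV}(v),\qquad \chi(u)=\sup_{v\in U}\ell_u(v)\ge0 .$$

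Thus $\chi$ is the gap function of the generalized conditional gradient method [7]. We call $u$ *stationary* if $\chi(u)=0$. The criticality measure of [1] is $\sup_v\big(\ell_u(v)-\frac1q\|v-u\|_q^q\big)$ with $q>2$. It is at most $\chi(u)$. It has the same zeros, because $\ell_u$ is concave and $\ell_u(u)=0$.

For $2<s<\infty$, set
$$r_*=\frac{s}{s-2}.$$
Let $W^{-1,s}$ be the space of functionals $\phi\mapsto\int G\cdot\nabla\phi$ on $V$ with $G\in L^s$, with the quotient norm. We use two hypotheses.

- **(M$_s$)** There is $C$ such that $\|\nabla z\|_s\le C\|G\|_s$ whenever $u\in U$, $G\in L^s$, and $z\in V$ satisfies $\int u\nabla z\cdot\nabla\phi=\int G\cdot\nabla\phi$ for all $\phi\in V$.
- **(R$_s$)** (M$_s$) holds, $f\in W^{-1,s}$, $y_D\in W^{1,s}$, and $\sup_{u\in U}\|F'(y_u)\|_{W^{-1,s}}<\infty$.

For Gröger-regular boundary decompositions, (M$_s$) holds for some $s>2$; see [11] and [1, Proposition 2.4]. Hypothesis (R$_s$) is the first-order setting of [1].

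### 1.2 The algorithm

Fix $\sigma,\gamma\in(0,1)$, $\eta\in(0,1]$, $u_0\in U$ and $0<\Delta_0\le\Delta_{\max}<\infty$. Iteration $k$ uses a norm $N_k$ and a model term $Q_k$ with $Q_k(0)=0$. Define
$$\mathrm{pred}_k(v)=\ell_{u_k}(v)-Q_k(v-u_k),\qquad \mathcal T_k=\{v\in U:N_k(v-u_k)\le\Delta_k\}.$$

1. Choose $\hat v_k\in U$ with $\ell_{u_k}(\hat v_k)\ge\chi(u_k)/2$. Choose $v_k\in\mathcal T_k$ such that
$$\mathrm{pred}_k(v_k)\ge\eta\,\mathrm{pred}_k(v)\quad\text{for all }v\in\mathcal T_k\text{ on the segment from }u_k\text{ to }\hat v_k.\tag{1}$$
2. If $J(u_k)-J(v_k)\ge\sigma\,\mathrm{pred}_k(v_k)>0$, *accept*: set $u_{k+1}=v_k$ and choose any $\Delta_{k+1}\in[\Delta_k,\Delta_{\max}]$.
3. Otherwise *reject*: set $u_{k+1}=u_k$ and $\Delta_{k+1}=\gamma\Delta_k$.

The algorithm of [1] is a special case. It takes $N_k=\|\cdot\|_r$, resets $\Delta_{k+1}=\Delta_0=\Delta_{\max}$ on acceptance, and imposes the stronger condition
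$$\mathrm{pred}_k(v_k)\ge\eta\sup_{\mathcal T_k}\mathrm{pred}_k.\tag{2}$$

We call the models *consistent* if
$$\sup\{|Q_k(h)|:k\ge0,\ h\in U-u_k,\ N_k(h)\le\delta\}=o(\delta)\qquad(\delta\to0).$$
They have *order* $\nu$ if this supremum is at most $C\delta^{1+\nu}$.

### 1.3 Previous results

The best convergence result we know for this problem is due to Alalabi, Bociu and Manns [1, Theorem 4.13]. Suppose that $j$ has a bounded continuous second derivative with respect to $L^q$, where $q>2r_*$, and that the models have bounded second derivatives in $L^q$. If $r>q/2$, then every weak-\* cluster point of their algorithm is strict and stationary.

They obtain second derivatives for $q>4r_*$ and Lipschitz $F''$ [1, Theorem 2.19], which leads to $r>2r_*$. They give no rate and no lower bound on the admissible $r$. They describe the reset as an algorithmic compromise and the size of the exponent as a practical difficulty.

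Resets are not needed in the Hilbert-space theories of Baraldi and Kouri [5] and Antil [2]. These assume a Lipschitz gradient, whereas $j$ need not be differentiable in $L^2$. Manns [15] avoids the reset for integer-valued TV problems in one dimension. Differentiability of coefficient-to-state maps in $L^q$ was studied earlier by Jin and Maass [13].

### 1.4 New results

Put $\kappa_0=L/(2a^2)+1/(2a)$.

**Theorem 1 (convergence and complexity).** *Assume one of the following.*

*(a) (R$_s$) holds, $N_k=\|\cdot\|_r$ with $r_*\le r\le\infty$, and the models are consistent.*

*(b) $N_k(h)^2=\int(1+w_{u_k})h^2$, and the models are consistent.*

*(c) $N_k=\|\cdot\|_r$ with $1\le r\le\infty$, and $Q_k(h)=\kappa\int w_{u_k}h^2$ for a fixed $\kappa\ge\kappa_0$.*

*Then $\chi(u_k)\to0$. Every subsequence has a further subsequence converging to a stationary point, strictly in $BV$ and in every $L^p$ with $p<\infty$.*

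*For rates, assume in case (a) that $r>r_*$ and put $\nu=\min\{1,r/r_*-1\}$. Put $\nu=1$ in cases (b) and (c). In (a) and (b), assume that the models have order $\nu$. Then $\chi(u_k)<\varepsilon$ is reached after $O(\varepsilon^{-1-1/\nu})$ accepted steps. The same bound holds for all iterations if $\Delta_{k+1}/\Delta_k$ is bounded, and with an extra factor $\log(1/\varepsilon)$ otherwise.*

Cases (b) and (c) need no higher integrability. The linear model $Q_k=0$ satisfies all model assumptions in (a) and (b). So does the exact Newton model when $F''$ exists, without any increase of $r$ (Remark 7).

We say that the method *stalls in $L^r$* if there is a nonstationary $u_0\in U$ such that, with the linear model and $N_k=\|\cdot\|_r$, every trial point satisfying (2) is rejected at every radius. The algorithm of [1] then produces $u_k=u_0$ forever, even with exact subproblem solutions.

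**Theorem 2 (optimality of $r_*$).** *Let $\Omega,\Gamma_D,a,b,\alpha,\eta,\sigma$ be given, assume (M$_s$), and let $1\le r<r_*$. There are data satisfying (R$_s$), with $F$ convex, quadratic and bounded below, for which the method stalls in $L^r$.*

The same proofs show that $r_*$ is the exact threshold for differentiability of $j$ under (R$_s$), with respect to feasible variations. The range in [1, Theorem 2.13] is $q>2r_*$.

Stalling does not require singular data. Call the data *bounded* if $f\in L^\infty$, $y_D$ is Lipschitz, and
$$F(y)=c_0+\int\big(c_1|\nabla y|^2+c_2\cdot\nabla y+c_3y\big)$$
with bounded coefficients. For such data, (M$_s$) implies (R$_s$).

**Theorem 3 (dependence on the contrast).** *Let $K=\sqrt{b/a}$.*

*(a) For a Gröger-regular boundary decomposition there is $C_*=C_*(\Omega,\Gamma_D)$ such that Theorem 1(a) applies to all bounded data whenever $r\ge C_*K$. If $d=2$, $\partial\Omega$ is $C^1$, and $\Gamma_D$ is a union of boundary components, then $r>K$ suffices.*

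*(b) Let $\Omega,\Gamma_D,\alpha,\eta,\sigma$ be arbitrary. If $b/a\ge3+2\sqrt2$ and*
$$1\le r<\frac{\pi}{4\arctan(1/K)},$$
*then there are bounded data for which the method stalls in $L^r$.*

*(c) There is $c_d>0$, depending only on $d$, such that for $1\le r\le c_d\eta\sigma K$ the method stalls in $L^r$ even for the convex compliance problem $y_D=0$, $F(y)=\int fy$, with a suitable $f\in L^\infty$.*

In the planar setting of (a), the critical exponent for bounded data therefore lies between $\frac\pi4K$ and $K$ once $b/a\ge3+2\sqrt2$. The ordinary $L^2$ trust region always works for $b/a<4$, and it can fail for $b/a>3+2\sqrt2\approx5.83$.

Finally, we strengthen the optimality system.

**Theorem 4 (multipliers).** *A point $u\in U$ is stationary if and only if there are $\xi\in L^\infty(\Omega;\mathbb R^d)$ with $|\xi|\le1$ and $\lambda_a,\lambda_b\in L^1$ such that*
$$\alpha\operatorname{div}\xi=g_u-\lambda_a+\lambda_b,\qquad 0\le\lambda_a\le g_u^+1_{\{u=a\}},\qquad 0\le\lambda_b\le g_u^-1_{\{u=b\}},$$
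*and $\mathrm{TV}(v)\ge-\int v\operatorname{div}\xi$ for all $v\in BV\cap L^\infty$, with equality at $v=u$. In particular, $\alpha|\operatorname{div}\xi|+\lambda_a+\lambda_b=|g_u|$ almost everywhere.*

Theorem 4 needs no higher integrability, and under (R$_s$) it gives multipliers in $L^{s/2}$. Theorem 3.10 of [1], which builds on [16], gives multipliers at local minimizers in $L^{q'}$ with $q'<2s/(s+2)<s/2$.

## 2. A weighted remainder estimate

For $u,u+h\in U$, write
$$R_u(h)=j(u+h)-j(u)-\int g_uh,\qquad E_u(h)=\frac{L}{2a^2}\|h\nabla y_u\|_2^2+\frac1a\|h\nabla y_u\|_2\|h\nabla p_u\|_2 .$$

**Lemma 5.** *The maps $j:U\to\mathbb R$ and $u\mapsto g_u\in L^1$ are bounded and continuous, and $\sup_U\|w_u\|_1<\infty$. Moreover,*
$$|R_u(h)|\le E_u(h)\le\kappa_0\int w_uh^2.\tag{3}$$
*Under (R$_s$), $\nabla y_u$ and $\nabla p_u$ are bounded in $L^s$, and $u\mapsto\nabla y_u\in L^s$ is continuous.*

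*Proof.* Boundedness follows from the energy estimate, or from (M$_s$) for the $L^s$ bounds. Let $v=u+h$ and $e=y_v-y_u$. Subtracting the state equations gives the standard perturbation identity (cf. [6])
$$\int v\nabla e\cdot\nabla\phi=-\int h\nabla y_u\cdot\nabla\phi\qquad(\phi\in V).\tag{4}$$
Hence $\|\nabla e\|_2\le a^{-1}\|h\nabla y_u\|_2$. The adjoint equation and (4) with $\phi=p_u$ give
$$\langle F'(y_u),e\rangle=-\int (v-h)\nabla e\cdot\nabla p_u=\int g_uh+\int h\nabla e\cdot\nabla p_u .$$
Combining this with $|F(y_v)-F(y_u)-\langle F'(y_u),e\rangle|\le\frac L2\|\nabla e\|_2^2$ proves (3).

If $v\to u$ in $U$, then $h$ is bounded and tends to zero in measure. By dominated convergence $\|h\nabla y_u\|_2\to0$, so $e\to0$ in $V$. Under (R$_s$), the same argument gives $\|\nabla e\|_s\le C\|h\nabla y_u\|_s\to0$. Subtracting the adjoint equations gives
$$a\|\nabla(p_v-p_u)\|_2\le\|h\nabla p_u\|_2+L\|\nabla e\|_2\to0 .$$
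The continuity assertions follow. ∎

**Lemma 6.** *Assume (R$_s$).*

*(i) If $r>r_*$, then $E_u(h)\le C\|h\|_r^{\min\{2,r/r_*\}}$.*

*(ii) $E_u(h)=o(\|h\|_{r_*})$, uniformly for $u$ in any compact set $\mathcal K\subset U$.*

*Proof.* Since $|h|\le b-a$, for $q<\infty$ we have
$$\|h\|_q\le C\|h\|_r^{\min\{1,r/q\}}.\tag{5}$$
Since $\frac12=\frac1s+\frac1{2r_*}$, we also have $\|hG\|_2\le\|G\|_s\|h\|_{2r_*}$. These two estimates give (i).

For (ii), the set $\{\nabla y_u:u\in\mathcal K\}$ is compact in $L^s$ by Lemma 5. Therefore
$$\tau_n:=\sup_{u\in\mathcal K}\big\|\nabla y_u1_{\{|\nabla y_u|>n\}}\big\|_s\to0 .$$
Splitting the integral at height $n$ and using (5), we obtain
$$\|h\nabla y_u\|_2^2\le Cn^2\|h\|_{r_*}^{\min\{2,r_*\}}+C\tau_n^2\|h\|_{r_*}.$$
Because $r_*>1$ and $n$ is arbitrary, the left side is $o(\|h\|_{r_*})$ uniformly on $\mathcal K$. Also $\|h\nabla p_u\|_2^2\le C\|h\|_{r_*}$. Thus both terms of $E_u(h)$ are $o(\|h\|_{r_*})$. ∎

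Since $g_u\in L^{s/2}=(L^{r_*})^*$, part (ii) shows that $j$ is differentiable with respect to $L^{r_*}$.

**Remark 7.** The Newton model term is $Q(h)=\frac12F''(y_u)[z,z]+\int h\nabla z\cdot\nabla p_u$, where $z\in V$ solves (4) with $u$ in place of $v$. Since $\|\nabla z\|_2\le a^{-1}\|h\nabla y_u\|_2$, we have $|Q(h)|\le E_u(h)$. So (3) and Lemma 6 apply to it. The models of [1] satisfy $|Q_k(h)|\le C\|h\|_q^2$ with $r>q/2$, so they are consistent by (5).

## 3. Proof of Theorem 1

We follow the classical trust-region scheme [8, Chapter 6]. The exponent $1+1/\nu$ is the usual one for Hölder gradients (cf. [10]). The classical proof needs a continuous criticality measure, and $\chi$ is discontinuous because it contains $\mathrm{TV}$. We use instead that $J-\chi$ is continuous and that $J(u_k)$ converges.

Write $J_k=J(u_k)$ and $\chi_k=\chi(u_k)$. The values $J_k$ decrease to a finite limit $J_\infty$. All iterates lie in $\mathcal K=\{u\in U:J(u)\le J_0\}$. This set is compact in $L^1$ by Lemma 5, the compact embedding $BV\subset L^1$, and lower semicontinuity of $\mathrm{TV}$.

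**Step 0: common hypotheses.** There are $D>0$ and a nondecreasing $\omega:(0,1]\to[0,\infty]$ with $\omega(0+)=0$ such that, for all $k$, $h\in U-u_k$ and $t\in(0,1]$:

- (H1) $\|h\|_1\le DN_k(h)$ and $N_k(h)\le D$.
- (H2) $Q_k(th)\le t\omega(t)$.
- (H3) $R_{u_k}(h)-Q_k(h)\le t\omega(t)$ whenever $N_k(h)\le Dt$.

Indeed, (H1) follows from $|h|\le b-a$ and the bound on $\|w_u\|_1$. In cases (a) and (b), (H2) follows from consistency. Condition (H3) follows from consistency and (3), together with Lemma 6 in case (a). In case (c), $Q_k(th)\le Ct^2$, and $R_{u_k}-Q_k\le0$ by (3). Under the rate assumptions we may take $\omega(t)=Ct^\nu$.

**Step 1: decrease and acceptance.** Put $t_k=\Delta_k/D$. Given $\varepsilon>0$, choose $t_\varepsilon\in(0,\min\{1,t_0\}]$ with
$$\omega(t_\varepsilon)\le\eta(1-\sigma)\varepsilon/4 .$$
Suppose $\chi_k\ge\varepsilon$, and let $t=\min\{t_k,t_\varepsilon\}$. By (H1), $u_k+t(\hat v_k-u_k)\in\mathcal T_k$. Concavity of $\ell_{u_k}$, (1) and (H2) give
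$$\mathrm{pred}_k(v_k)\ge\eta\Big(\frac{t\varepsilon}2-t\omega(t)\Big)\ge\frac{\eta\varepsilon}4\min\{t_k,t_\varepsilon\}.\tag{6}$$
If also $t_k\le t_\varepsilon$, then (H3) and (6) give
$$\mathrm{pred}_k(v_k)-\big(J_k-J(v_k)\big)=(R_{u_k}-Q_k)(v_k-u_k)\le t_k\omega(t_k)\le(1-\sigma)\,\mathrm{pred}_k(v_k).$$
So the step is accepted.

**Step 2: counting iterations.** Suppose $\chi_k\ge\varepsilon$ for $k_0\le k<k_1$. In this range the radius decreases only when $t_k>t_\varepsilon$. Hence
$$t_k\ge\underline t:=\min\{t_{k_0},\gamma t_\varepsilon\}\qquad(k_0\le k\le k_1).$$
By (6), the number $n_a$ of accepted steps in this range satisfies
$$n_a\le\frac{4(J_0-\inf_UJ)}{\sigma\eta\varepsilon\underline t}.$$
A run of $n$ consecutive rejections must satisfy $\gamma^n\Delta_{\max}\ge D\underline t$. Thus $k_1$ is bounded for fixed $k_0$ and $\varepsilon$, which proves $\liminf\chi_k=0$.

For the rates, take $k_0=0$ and $t_\varepsilon$ proportional to $\varepsilon^{1/\nu}$. Then $n_a=O(\varepsilon^{-1-1/\nu})$, and each run of rejections has length $O(\log(1/\varepsilon))$. If $\Delta_{k+1}\le\bar\gamma\Delta_k$ for some $\bar\gamma\ge1$, the total number $n_r$ of rejections satisfies $\gamma t_\varepsilon\le t_0\bar\gamma^{n_a}\gamma^{n_r}$. Hence $n_r=O(n_a+\log(1/\varepsilon))$.

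**Step 3: the full limit.** Consider
$$\Psi(u):=J(u)-\chi(u)=j(u)+\inf_{v\in U}\Big(\int g_u(v-u)+\alpha\,\mathrm{TV}(v)\Big).$$
It satisfies
$$|\Psi(u)-\Psi(u')|\le|j(u)-j(u')|+(b-a)\|g_u-g_{u'}\|_1+\int|g_u||u-u'| .$$
So $\Psi$ is continuous on $U$ and uniformly continuous on $\mathcal K$.

Whenever $\chi_k\ge\varepsilon$, we have
$$\|u_{k+1}-u_k\|_1\le C_\varepsilon(J_k-J_{k+1}).\tag{7}$$
This is trivial for a rejected step. For an accepted step, (H1) bounds the left side by $D^2\min\{t_k,1\}\le D^2t_\varepsilon^{-1}\min\{t_k,t_\varepsilon\}$, and (6) applies.

Let $l(k)$ be the first index $l\ge k$ with $\chi_l<\varepsilon$. It exists by Step 2. Summing (7) gives
$$\|u_{l(k)}-u_k\|_1\le C_\varepsilon(J_k-J_\infty)\to0 .$$
Therefore
$$\chi_k\le\varepsilon+(J_k-J_{l(k)})+|\Psi(u_k)-\Psi(u_{l(k)})|=\varepsilon+o(1).$$
Since $\varepsilon$ is arbitrary, $\chi_k\to0$.

**Step 4: cluster points.** Every subsequence has a further subsequence $u_{k_i}\to\bar u$ in $\mathcal K$. By the box constraints, it converges in every $L^p$ with $p<\infty$. Moreover,
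$$J_\infty=\lim_i\Psi(u_{k_i})=\Psi(\bar u)=J(\bar u)-\chi(\bar u)\le J(\bar u)\le J_\infty,$$
where the last inequality is lower semicontinuity. Hence $\chi(\bar u)=0$ and $J(\bar u)=J_\infty$. Since $j$ is continuous, $\mathrm{TV}(u_{k_i})\to\mathrm{TV}(\bar u)$. ∎

Steps 1–4 use only (H1)–(H3), boundedness of $j$, and continuity of $j$ and $g$. They therefore also cover the abstract setting of [1, Theorem 4.13], without the reset or the assumption on $j''$. There a Lipschitz gradient gives $|R_u(h)|\le C\|h\|_q^2$, and (5) applies.

## 4. Counterexamples

### 4.1 Common construction

Take $y_D=0$. Given $u_0\in U$, $y_0\in V$ and $M\ge0$, define
$$\langle f,\phi\rangle=\int u_0\nabla y_0\cdot\nabla\phi,\qquad F(y)=\langle f,y\rangle+M\int u_0|\nabla(y-y_0)|^2.\tag{8}$$
Then $y_{u_0}=y_0$, $p_{u_0}=-y_0$ and $g_{u_0}=-|\nabla y_0|^2$. For $M>0$, the functional $F$ is convex, quadratic and bounded below.

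**Lemma 8.** *For all $v=u_0+h\in U$ and $\phi\in V$,*
$$j(u_0)-j(v)\le\int u_0|\nabla\phi|^2+\int h|\nabla(y_0-\phi)|^2.\tag{9}$$
*If $M>0$, then also*
$$j(u_0)-j(v)\le\frac{b^2}{4aM}\|\nabla\phi\|_2^2+\int h\nabla y_0\cdot\nabla(y_0-\phi).\tag{10}$$

*Proof.* Dirichlet's principle says $\langle f,y_v\rangle=\max_{z\in V}\big(2\langle f,z\rangle-\int v|\nabla z|^2\big)$. Insert $z=y_0-\phi$ and put $e=y_v-y_0$. This gives
$$j(u_0)-j(v)\le\int u_0|\nabla\phi|^2+\int h|\nabla(y_0-\phi)|^2-aM\|\nabla e\|_2^2,$$
which implies (9). Taking $\phi=0$ gives $j(u_0)-j(v)\le\int h|\nabla y_0|^2-aM\|\nabla e\|_2^2$. By (4), for any $\phi\in V$,
$$\int h\nabla y_0\cdot\nabla\phi=-\int v\nabla e\cdot\nabla\phi\le aM\|\nabla e\|_2^2+\frac{b^2}{4aM}\|\nabla\phi\|_2^2 .$$
The last two inequalities give (10). ∎

We make two normalizations.

- Translation and dilation only rescale $\alpha$ and the radii. We may therefore assume $Z:=[-3,3]^d\subset\Omega$.
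- Replacing $y_0$ by $cy_0$ multiplies $j$ by $c^2$, which is equivalent to dividing $\alpha$ by $c^2$. We may therefore take $\alpha\le1$ as small as we wish.

Let $P(\Delta)=\sup\{\ell_{u_0}(v):v\in U,\ \|v-u_0\|_r\le\Delta\}$. To prove stalling, it suffices to show for every $\Delta>0$ that
$$P(\Delta)>0,\qquad J(u_0)-J(v)<\eta\sigma P(\Delta)\quad\text{for all }v=u_0+h\in U\text{ with }\|h\|_r\le\Delta.\tag{11}$$

Both constructions use increasing sets $S_\rho\subset Z\cap\{u_0=a\}$, $0<\rho\le1$, whose volume is continuous in $\rho$ and tends to zero with $\rho$. Put $v_\rho=u_0+(b-a)1_{S_\rho}$. Given $\Delta$, let $\rho$ be the largest number in $(0,1]$ with $\|v_\rho-u_0\|_r\le\Delta$. For $h$ as in (11),
$$P(\Delta)\ge\ell_{u_0}(v_\rho),\qquad \|h\|_{L^r(Z)}\le\frac{|Z|}{|S_1|}(b-a)|S_\rho|^{1/r}.\tag{12}$$
The second inequality follows from $\Delta=(b-a)|S_\rho|^{1/r}$ if $\rho<1$, and from $|h|\le b-a$ if $\rho=1$.

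### 4.2 Proof of Theorem 2

Choose $\mu\in(1/r_*,1/r)$. Let
$$u_0=a+(b-a)1_{\{|x|<1\}},\qquad S_\tau=\{1<|x|<1+\tau\},\qquad W=(|x|-1)^{\mu-1}1_{S_1}.$$
For $0<\tau\le1$, let $\phi_\tau\in V$ be the radial function that vanishes for $|x|\ge1+\tau$ and satisfies
$$\nabla\phi_\tau=-W^{1/2}1_{S_\tau}\,x/|x| .$$
Take $y_0=\phi_1$ and $M>0$ in (8), so that $|\nabla y_0|^2=W$. Since $\mu>1-2/s$, we have $\nabla y_0\in L^s$. Together with (M$_s$), this gives (R$_s$).

In this proof, constants are independent of $\Delta,\tau,M,\alpha$ and of the parameter $\Lambda$ below. Since $0<\mu<1/r$,
$$c\tau^\mu\le\int_{S_\tau}W\le C\tau^\mu,\qquad \|W\|_{L^{r'}(S_1\setminus S_\tau)}\le C\tau^{\mu-1/r}.$$

*Predicted decrease.* We have $\mathrm{TV}(v_\rho)-\mathrm{TV}(u_0)\le C\rho\le C\rho^\mu$. For all small $\alpha$, (12) therefore gives
$$P(\Delta)\ge c\rho^\mu,\qquad \|h\|_{L^r(Z)}\le C\rho^{1/r}.$$

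*Actual decrease.* Choose $\xi\in C_c^1(\{|x|<3\};\mathbb R^d)$ with $|\xi|\le1$ and $\xi(x)=x$ on the unit sphere. Then $\mathrm{TV}(u_0)=\int u_0\operatorname{div}\xi$, so
$$\mathrm{TV}(u_0)-\mathrm{TV}(v)\le-\int h\operatorname{div}\xi\le C\rho^{1/r}\le C\rho^\mu .$$
Let $\Lambda\ge1$, and apply (10) with $\phi=\phi_\tau$ and $\tau=\min\{1,\Lambda\rho\}$. Its last term is $\int_{S_1\setminus S_\tau}hW$. This vanishes if $\tau=1$, and otherwise is at most $C\rho^{1/r}(\Lambda\rho)^{\mu-1/r}$. Hence
$$J(u_0)-J(v)\le C\Big(\frac{\Lambda^\mu}{M}+\Lambda^{\mu-1/r}+\alpha\Big)\rho^\mu .$$
Choose $\Lambda$ large, then $M$ large and $\alpha$ small. This proves (11) for all $\Delta$ at once. ∎

In this example $j$ is not differentiable at $u_0$ with respect to $L^r$. By (3), a derivative would agree with $h\mapsto-\int Wh$ on $U-u_0$. But
$$\frac{\int W(v_\rho-u_0)}{\|v_\rho-u_0\|_r}\ge c\rho^{\mu-1/r}\to\infty\qquad(\rho\to0).$$

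### 4.3 Proof of Theorem 3(b) and (c)

Put $\beta=\frac4\pi\arctan(1/K)$, so that $1\le K\beta\le4/\pi$. In (b), the assumptions say exactly that $\beta\le1/2$ and $\beta<1/r$. In (c) we require $c_d\le\pi/8$, which gives $\beta\le1/(2r)$. In both cases set
$$A=(1/r-\beta)^{-1}\ge1 .$$
Constants $c,C$ in this proof depend only on $d$.

**The state.** Write $x=(t\cos\vartheta,t\sin\vartheta,x'')$, omitting $x''$ if $d=2$. We use the classical checkerboard singularity [14, 18], namely $Y=t^\beta\Theta(\vartheta)$, where $\Theta(\vartheta+\pi)=-\Theta(\vartheta)$ and
$$\Theta(\vartheta)=\begin{cases}\cos\big(\beta(\vartheta-\pi/4)\big),&0\le\vartheta\le\pi/2,\\ -K\sin\big(\beta(\vartheta-3\pi/4)\big),&\pi/2\le\vartheta\le\pi.\end{cases}$$
Let $u_\#=b$ on $\{x_1x_2>0\}$ and $u_\#=a$ elsewhere.

The function $Y$ is harmonic in each quadrant. Since $\tan(\beta\pi/4)=1/K$, both $\Theta$ and $u_\#\Theta'$ are continuous. The flux through $\{t=\epsilon\}$ is locally $O(\epsilon^\beta)$. Hence $\operatorname{div}(u_\#\nabla Y)=0$ weakly. Moreover,
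$$|Y|\le t^\beta,\qquad u_\#|\nabla Y|^2=b\beta^2t^{2\beta-2},\qquad|\nabla Y|\le\tfrac4\pi t^{\beta-1}.\tag{13}$$

Fix a smooth $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
$$H=\big((0,2)^2\cup(-2,0)^2\big)\times(-2,2)^{d-2},\qquad u_0=a+(b-a)1_H,$$
$$\psi=\zeta(t)\zeta(|x''|),\qquad y_0=\psi Y .$$
On the support of $\psi$ we have $u_0=u_\#$ almost everywhere, and $\nabla\psi$ is tangent to the quadrant interfaces. Thus (8) gives
$$f=-u_0(2\nabla Y\cdot\nabla\psi+Y\Delta\psi).$$
This function is bounded, because $\nabla Y\cdot\nabla\psi=0$ for $t<1$. Also
$$F(y)=M\int u_0|\nabla y|^2+(1-2M)\int fy+\text{const}.$$
So the data are bounded.

For $\tau>0$, put $\phi_\tau=\zeta(t/\tau)y_0$. The product rule and (13) give
$$\int u_0|\nabla\phi_\tau|^2\le Cb\tau^{2\beta},\qquad|\nabla y_0|\le Ct^{\beta-1},\qquad|\nabla(y_0-\phi_\tau)|\le Ct^{\beta-1}1_{Z\cap\{t>\tau\}}.\tag{14}$$

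**Predicted decrease.** Let $S_\rho=\{x_1x_2<0,\ t<\rho,\ |x''|<1\}$. Its volume is $|S_1|\rho^2$, and its perimeter is at most $C\rho\le C\rho^{2\beta}$. By (13),
$$\int_{S_\rho}|\nabla y_0|^2=|S_1|K^2\beta\rho^{2\beta}\ge|S_1|K\rho^{2\beta}.$$
Since $b-a\ge b/2$, (12) gives, for all small $\alpha$,
$$P(\Delta)\ge cbK\rho^{2\beta},\qquad\|h\|_{L^r(Z)}\le Cb\rho^{2/r}.\tag{15}$$

Let $t_1,\dots,t_n$ be the distances to the affine spans of the $(d-2)$-dimensional faces of the two boxes forming $H$. The function $t$ is one of them. For $r>1$ we have $(2-2\beta)r'-2=2r'/A$. Polar coordinates therefore give
$$\|t_i^{2\beta-2}\|_{L^{r'}(Z\cap\{t_i>\tau\})}\le CA\tau^{2\beta-2/r},$$
and this bound is immediate for $r=1$. By Hölder's inequality and (15),
$$\int_{Z\cap\{t_i>\tau\}}|h|\,t_i^{2\beta-2}\le CAb\,\rho^{2/r}\tau^{2\beta-2/r}.\tag{16}$$

**Decrease of the total variation.** Put $\delta=\min_it_i$. Summing over the $(d-1)$-dimensional faces $\Sigma$ of the boxes, with outer normals $n_\Sigma$, define
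$$\xi=\big(1-\zeta(\delta/\rho)\big)\sum_\Sigma n_\Sigma\Big(1-\frac{4\operatorname{dist}(\cdot,\Sigma)}{\delta}\Big)^+ .$$
A point $z\in\Sigma$ has $\delta(z)\le1$ and lies at distance at least $\delta(z)$ from every other face. Since $\delta$ is 1-Lipschitz, at most one summand is nonzero at each point, and $\xi$ is supported within distance $1/3$ of $\partial H$.

Thus $\xi$ is Lipschitz and compactly supported in $Z$, with
$$|\xi|\le1,\qquad |\operatorname{div}\xi|\le C\delta^{-1}1_{\{\delta>\rho\}}.$$
On $\partial H$, its normal component is nonnegative and equals $1$ outside a set of area at most $C\rho$. Consequently $\int u_0\operatorname{div}\xi\ge\mathrm{TV}(u_0)-Cb\rho$, while $\int v\operatorname{div}\xi\le\mathrm{TV}(v)$.

Since $\beta\le1/2$, we have $t_i^{-1}\le Ct_i^{2\beta-2}$ on $Z$. By (16) with $\tau=\rho$,
$$\mathrm{TV}(u_0)-\mathrm{TV}(v)\le Cb\rho+C\sum_i\int_{Z\cap\{t_i>\rho\}}\frac{|h|}{t_i}\le CAb\rho^{2\beta}.\tag{17}$$

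**Conclusion for (b).** Apply (10) with $\phi=\phi_{\Lambda\rho}$. By (14), (16) and (17),
$$J(u_0)-J(v)\le Cb\Big(\frac{K^4\Lambda^{2\beta}}{M}+A\Lambda^{2\beta-2/r}+A\alpha\Big)\rho^{2\beta}.$$
Choose $\Lambda$ large, then $M$ large and $\alpha$ small. Comparison with (15) gives (11).

**Conclusion for (c).** Take $M=0$ and apply (9) with $\phi=\phi_\rho$. Here $A\le2r$, so (14), (16), (17) and then (15) give
$$J(u_0)-J(v)\le Crb\rho^{2\beta}\le\frac{Cr}{K}P(\Delta).$$
This proves (11) for $r\le c_d\eta\sigma K$ with $c_d$ small enough. ∎

## 5. Proof of Theorem 3(a)

It suffices to establish (M$_s$) for suitable $s$. Dividing the equation by $\sqrt{ab}$, we may assume $K^{-1}\le u\le K$.

**General domains.** We adapt an argument of Iwaniec and Sbordone [12] to mixed boundary conditions; see also [17].

Let $\Pi$ be the orthogonal projection of $L^2(\Omega;\mathbb R^d)$ onto $\nabla V$, and put $T=2\Pi-I$. Then $T$ is an isometry of $L^2$. By Gröger's theorem for the Laplacian, $T$ is bounded on $L^{s_0}$ for some $s_0>2$ depending only on $\Omega$ and $\Gamma_D$. Let $M_0\ge e^2$ bound the norm of its complexification on $L^{s_0}$. Set
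$$\theta=\frac{2}{K\log M_0}\in(0,1),\qquad\frac1s=\frac{1-\theta}2+\frac\theta{s_0}.$$
By the Riesz–Thorin theorem,
$$\|T\|_{L^s\to L^s}\le M_0^\theta=e^{2/K}<\frac{K+1}{K-1}.$$

Let $z$ and $G$ be as in (M$_s$), and put $B=u\nabla z-G$ and $X=\nabla z-B$. Since $\Pi B=0$, we have $TX=\nabla z+B$. With $m=(1-u)/(1+u)$, this gives
$$X=mTX+(1+m)G,\qquad|m|\le\frac{K-1}{K+1}.$$
The Neumann series for $(I-mT)^{-1}$ converges in both $L^2$ and $L^s$. Hence $\|X\|_s\le C\|G\|_s$, uniformly in $u$. Since $\nabla z=(X+TX)/2$, (M$_s$) follows. For this $s$,
$$r_*=\frac1{\theta(1-2/s_0)}=\frac{s_0\log M_0}{2(s_0-2)}K=:C_*K .$$

**The plane.** We use the theorem of Astala, Iwaniec and Saksman [3] in the following divergence form; see [4, Chapters 14 and 16].

> Let $\mathsf A$ be a measurable symmetric matrix field on $\mathbb R^2$ with eigenvalues in $[1/K',K']$, and let $2<s<2K'/(K'-1)$. If $\nabla z\in L^2$, $G\in L^2\cap L^s$ and $\operatorname{div}(\mathsf A\nabla z)=\operatorname{div}G$, then $\|\nabla z\|_s\le C(K',s)\|G\|_s$.

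Fix $2<s<2K/(K-1)$, and choose $K'>K$ with $s<2K'/(K'-1)$. Near each boundary point, flatten the boundary by a $C^1$ map whose derivative is close to a rotation. Reflect $z$ oddly across $\Gamma_D$ and evenly across the other components. In a sufficiently small disc this gives an equation of the form above, with ellipticity constant $K'$. Interior discs need no transformation.

Extend $\mathsf A$ by the identity outside the disc. For a smooth cutoff $\psi$ supported in the disc,
$$\operatorname{div}(\mathsf A\nabla(\psi z))=\operatorname{div}(\psi G+z\mathsf A\nabla\psi)+(\mathsf A\nabla z-G)\cdot\nabla\psi .$$
The last term belongs to $L^2$ and has mean zero. By Bogovskiĭ's theorem it is the divergence of an $H_0^1$ field of controlled norm. Since $H^1\subset L^s$ in the plane,
$$\|\nabla(\psi z)\|_s\le C\big(\|G\|_{L^s(\Omega)}+\|z\|_{H^1(\Omega)}\big)\le C\|G\|_{L^s(\Omega)} .$$
A finite partition of unity gives (M$_s$). Finally, $s<2K/(K-1)$ is equivalent to $r_*>K$. ∎

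## 6. Proof of Theorem 4

The multiplier bounds are of Lewy–Stampacchia type. We obtain them by truncation and a minimax argument.

Let $u$ be stationary. Write $g=g_u$ and $m_0=\int gu+\alpha\,\mathrm{TV}(u)$, and let
$$\mathcal X=BV\cap L^\infty,\qquad\mathcal M=\{(\lambda_a,\lambda_b):0\le\lambda_a\le g^+,\ 0\le\lambda_b\le g^-\}.$$
By the Dunford–Pettis theorem, the convex set $\mathcal M$ is weakly compact in $L^1\times L^1$. On $\mathcal X\times\mathcal M$ define
$$\mathcal L(v,\lambda)=\int gv+\alpha\,\mathrm{TV}(v)+\int\lambda_a(a-v)+\int\lambda_b(v-b).$$

For $v\in\mathcal X$, the truncation $\tilde v=\min\{b,\max\{a,v\}\}\in U$ satisfies $\mathrm{TV}(\tilde v)\le\mathrm{TV}(v)$ and
$$g\tilde v\le gv+g^+(a-v)^++g^-(v-b)^+ .$$
By stationarity,
$$\max_{\lambda\in\mathcal M}\mathcal L(v,\lambda)\ge\int g\tilde v+\alpha\,\mathrm{TV}(\tilde v)\ge m_0 .$$

The function $\mathcal L$ is convex in $v$, and affine and weakly continuous in $\lambda$. Fan's minimax theorem [9] therefore gives $\max_\lambda\inf_v\mathcal L=\inf_v\max_\lambda\mathcal L$. So some $\lambda\in\mathcal M$ satisfies $\mathcal L(v,\lambda)\ge m_0$ for all $v\in\mathcal X$. Taking $v=u$ shows that $\lambda_a(u-a)=\lambda_b(b-u)=0$, and hence that $u$ minimizes $\mathcal L(\cdot,\lambda)$.

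Put $\varphi=g-\lambda_a+\lambda_b$. Then $u$ minimizes the positively homogeneous functional $v\mapsto\int\varphi v+\alpha\,\mathrm{TV}(v)$ on $\mathcal X$. This functional is consequently nonnegative and vanishes at $u$. In particular,
$$\Big|\int\varphi\phi\Big|\le\alpha\|\nabla\phi\|_1\qquad(\phi\in W^{1,1}\cap L^\infty).$$
The Hahn–Banach theorem gives $\xi$ with $|\xi|\le1$ and $\int\varphi\phi=-\alpha\int\xi\cdot\nabla\phi$. Thus $\alpha\operatorname{div}\xi=\varphi$, and all the stated conditions hold. The pointwise identity follows by considering the sets $\{g\ge0\}$ and $\{g<0\}$ separately.

Conversely, the stated conditions give, for every $v\in U$,
$$-\ell_u(v)\ge\int(g-\alpha\operatorname{div}\xi)(v-u)=\int(\lambda_a-\lambda_b)(v-u)\ge0 .$$
Hence $\chi(u)=0$. ∎

## 7. Scope

The counterexamples use the linear model and the step condition (2), both admissible in [1]. They show that no convergence theorem for that class of methods can extend below $r_*$ under (R$_s$). Special models can do so, as Theorem 1(c) shows. We do not claim that the complexity exponents are optimal. For bounded data, we determine the order of the critical exponent in $b/a$, but not its exact constant.

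## References

1. A. Alalabi, L. Bociu, P. Manns, *Optimizing the principal coefficient of elliptic equations using $L^p$-regularity, $p<\infty$*, arXiv:2606.17788 (2026).
2. H. Antil, *Relative primal–dual gap certificates for operator-composite trust-region methods*, arXiv:2609.27348 (2026).
3. K. Astala, T. Iwaniec, E. Saksman, *Beltrami operators in the plane*, Duke Math. J. 107 (2001).
4. K. Astala, T. Iwaniec, G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton University Press, 2009.
5. R. Baraldi, D. Kouri, *A proximal trust-region method for nonsmooth optimization with inexact function and gradient evaluations*, Math. Program. 201 (2023).
6. A. Bonito, R. DeVore, R. Nochetto, *Adaptive finite element methods for elliptic problems with discontinuous coefficients*, SIAM J. Numer. Anal. 51 (2013).
7. K. Bredies, D. Lorenz, P. Maass, *A generalized conditional gradient method and its connection to an iterative shrinkage method*, Comput. Optim. Appl. 42 (2009).
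8. A. Conn, N. Gould, Ph. Toint, *Trust-Region Methods*, SIAM, 2000.
9. K. Fan, *Minimax theorems*, Proc. Natl. Acad. Sci. USA 39 (1953).
10. S. Gratton, S. Jerad, Ph. Toint, *Hölder gradient descent and adaptive regularization methods in Banach spaces for first-order points*, arXiv:2104.02564.
11. K. Gröger, *A $W^{1,p}$-estimate for solutions to mixed boundary value problems for second order elliptic differential equations*, Math. Ann. 283 (1989).
12. T. Iwaniec, C. Sbordone, *Quasiharmonic fields*, Ann. Inst. H. Poincaré Anal. Non Linéaire 18 (2001).
13. B. Jin, P. Maass, *An analysis of electrical impedance tomography with applications to Tikhonov regularization*, ESAIM Control Optim. Calc. Var. 18 (2012).
14. R. B. Kellogg, *On the Poisson equation with intersecting interfaces*, Applicable Anal. 4 (1974/75).
15. P. Manns, *Convergence of trust-region algorithms in metric spaces*, arXiv:2412.11991.
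16. C. Natemeyer, D. Wachsmuth, *A penalty scheme to solve constrained non-convex optimization problems in $BV(\Omega)$*, arXiv:2110.01849.
17. M. A. Perelmuter, *A short note on Meyers' theorem*, arXiv:2608.07030 (2026).
18. L. Piccinini, S. Spagnolo, *On the Hölder continuity of solutions of second order elliptic equations in two variables*, Ann. Scuola Norm. Sup. Pisa 26 (1972).
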